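# Exact universality of the periodicity manifestations in non-locally coupled logistic maps at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada and Tsukada found numerically that the periodic windows of the logistic map show through the turbulence of a non-locally coupled lattice with a strength that depends, approximately, on a single factor $\mathcal F$ built from the couplings. We prove an exact form of this law in the limit of strong nonlinearity and weak coupling, for the noise-free dynamics on arbitrary networks. A map that falls from the turbulent state into a narrow window follows a quadratic map driven by noise that the lattice itself generates. We find the law of this noise and show that it is Gaussian precisely when no single coupling dominates. The lifetime distribution of the periodic motion is then an explicit function of $\mathcal F$. For cluster states we find a sharp threshold in $\mathcal F$, the same in every dimension.

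## 1. Introduction

Chaotic elements that are coupled too weakly to synchronize can still display order. In the turbulent regime of Kaneko's globally coupled map lattice (GCML) [1], the periodic windows of the element map reappear along curves in parameter space. They give rise to periodic clusters or to short-lived remnants of them. Both are called *periodicity manifestations* (PM's) [2].

Shimada and Tsukada [3] replaced the global coupling by non-local weights $W_{PQ}$. In simulations of three models in dimensions $D=1,2,3$, the strength of the PM's was governed, to a good approximation, by
$$\mathcal F=\sum_Q W_{PQ}^2-\frac1N .$$
Their explanation assumes that spatial correlations are negligible. It does not say how the strength depends on $\mathcal F$, or whether the law is ever exact.

The related rigorous work concerns other systems. Mean-field reduction and fluctuations have been obtained for hubs driven by expanding maps [4,5]. Propagation of chaos and Gaussian fluctuations are known for uniformly expanding maps [6], and over a fixed time horizon for globally coupled maps without critical points [7]. There are uniform-in-time estimates under strong external noise [8], and a network-independent central limit theorem for diffusions [9]. These results do not reach the periodic windows, which are created by the critical point. We know of no published proof of the law in [3].

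In this paper we prove that the law becomes exact as the nonlinearity tends to $2$ and the coupling tends to $0$. Theorem 1 treats remnants, starting from random initial conditions. It gives the scaling function and a necessary and sufficient condition for its validity. Theorem 2 treats clusters, for all times. The main difficulty is that the coupled and uncoupled orbits separate within a few periods of the window. We overcome it by varying one initial value at a time, with estimates that hold for any number of sites.

Several ingredients are borrowed. The reduction of a narrow window to a quadratic map is due to Yorke et al. [10]. The removal of windows by external noise is classical [11]. The view of mean-field fluctuations as self-generated noise appears, for example, in [12]. We also use the Ulam–von Neumann angle variable, averaging along short expanding curves in the spirit of [13], and Lindeberg's replacement method.

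## 2. Periodic windows and the two forms of PM

Let $\Lambda$ be a finite or countable set of sites. Let $W_{PQ}\ge0$ with $\sum_QW_{PQ}=1$, and put $f_a(x)=1-ax^2$. The lattice evolves on $[-1,1]^\Lambda$ by
$$x_P(t+1)=(1-\varepsilon)f_a(x_P(t))+\varepsilon h_P(t),\qquad h_P=\sum_QW_{PQ}f_a(x_Q).\tag{1}$$

A window is specified by its centre $b<2$, at which the critical orbit $c_j=f_b^j(0)$ has period $p$. Put
$$\delta=2-b,\qquad A=\delta^{-1/7},\qquad r=\delta^{1/3},$$
$$M_0=1,\qquad M_j=\prod_{i=1}^jf_b'(c_i),\qquad M=M_{p-1},\qquad w=1/|M|.$$
Throughout, we consider sequences of windows and lattices with $\delta\to0$ and
$$p\le A,\qquad |c_j|\ge r\ \ (0<j<p),\qquad \varepsilon M^2\le A,\qquad |a-b|M^2=O(A).\tag{H}$$
The first two conditions hold, for instance, for the last window of each period, where $c_2<\dots<c_{p-1}=-b^{-1/2}$ and $p=O(\log\delta^{-1})$. The width of a window is of order $w^2$, so $\varepsilon$ and $|a-b|$ may be much larger than the width.

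Constants $C$, and those in $O(\cdot)$, do not depend on $\delta$, $\Lambda$ or $W$. They may depend on quantities declared fixed.

We magnify the neighbourhood of the critical point by setting $z_P=-bMx_P$, and define the two forms of PM as follows.

*Remnants.* Site $P$ *enters the window at time $t$* if $|z_P(t)|\le2$ and $|x_P(i)|\ge r$ for $0\le i<t$. Call this event $\mathcal E_t$. The remnant *lasts $n$ periods* if $|z_P(t+kp)|\le2$ for all $k\le n$.

*Clusters.* Given labels $\sigma_P\in\mathbb Z_p$, a *$\sigma$-cluster orbit* is an orbit with $|z_P(t)|\le2$ whenever $t\ge0$ and $t+\sigma_P\equiv0\pmod p$.

For a parameter $a$ with $2-a\asymp\delta$, let $\beta>1$ solve $a\beta^2=\beta+1$, so that $\beta-1\asymp\delta$. Put $\omega(x)=(\beta^2-x^2)^{1/2}$, which is at least $C^{-1}\delta^{1/2}$ on $[-1,1]$. Since $\beta+f_a=a\omega^2$,
$$\omega(f_a(x))^2=a\,\omega(x)^2(\beta-1+ax^2),\qquad |f_a'(x)|\frac{\omega(x)}{\omega(f_a(x))}=2\Big(1+\frac{\beta-1}{ax^2}\Big)^{-1/2}.\tag{2}$$
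The second expression is the absolute slope of $f_a$ in the angle $u=\arcsin(x/\beta)$. It never exceeds $2$. It equals $2+O(r)$ when $|x|$ is at least a fixed multiple of $r$.

**Lemma 1.** *We have $C^{-1}2^j\le|M_j|\le C2^{j-p}|M|$, $\;2^{-p}\le C\delta^{1/2}$ and $w\le C\delta$. Moreover, each of*
$$\sum_{j=1}^{p-1}\big|M_j^{-1}+4^{-j}\big|,\qquad \sum_{j=0}^{p-1}\frac{c_j^2}{M_j}+\frac13,\qquad \sum_{j=0}^{p-1}\frac{c_{j+1}}{M_j}-\frac43$$
*is $O(\delta^{1/4})$.*

*Proof.* Apply (2) with parameter $b$. It gives
$$|M_j|=2^j(1+O(Ar))\,\omega(c_{j+1})/\omega(1).$$
Since $\omega(1)\le\omega(c_{j+1})\le\omega(c_p)=\beta$, the bounds on $M_j$ follow. Equation (2) also gives $\omega\circ f_b\le2\omega$, so $\beta\le2^{p-1}\omega(1)$. As $\omega(1)\asymp\delta^{1/2}$, this bounds $2^{-p}$ and $w$.

Next, $c_2=-1+\delta$ and $1+c_{j+1}\le\delta+4(1+c_j)$, so $0\le1+c_j\le4^j\delta$ for $j\ge2$. For $j\ge1$ with $4^j\le\delta^{-1/2}$ we therefore have $c_{j+1}=-1+O(\delta^{1/2})$ and $M_j=-4^j(1+O(\delta^{1/2}))$. The later terms of each sum are $O(2^{-j})$ and add up to $O(\delta^{1/4})$. ∎

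In particular, $\varepsilon$ and $|a-b|$ are $O(A\delta^2)$, and $2-a\asymp\delta$.

**Lemma 2.** *Fix $R$ and suppose $|z_P(t)|\le R$. Whatever values in $[-1,1]$ the other sites take, $x_P(t+j)=c_j+O(Aw)$ for $0\le j\le p$, and*
$$z_P(t+p)=z_P(t)^2+bM^2\sum_{j=0}^{p-1}\frac1{M_j}\Big[(a-b)c_j^2-\varepsilon\sum_{Q\ne P}W_{PQ}\big(f_a(x_Q(t+j))-c_{j+1}\big)\Big]+o(1).\tag{3}$$

*Proof.* Write $x_j=x_P(t+j)$. Then $x_{j+1}=f_b(x_j)+e_j$, where
$$e_j=(b-a)x_j^2+\varepsilon\sum_{Q\ne P}W_{PQ}\big(f_a(x_Q(t+j))-f_a(x_j)\big)=O(Aw^2).$$
The deviations $d_j=x_j-c_j$ satisfy exactly
$$\frac{d_{j+1}}{M_j}=-bx_0^2+\sum_{i=0}^j\frac{e_i}{M_i}-b\sum_{i=1}^j\frac{d_i^2}{M_i}.$$
The first two terms are at most $C_1Aw^2$ in total.

Suppose $|d_i|\le2C_1Aw^2|M_{i-1}|$ for $1\le i\le j$. Since $|M_i|\ge r|M_{i-1}|$ and $\sum_i|M_{i-1}|\le C/w$, the last term is $O(A^2w^3/r)=o(w^2)$. The bound thus holds for $d_{j+1}$, and by induction $d_j=O(Aw)$ for all $j\le p$.

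Taking $j=p-1$ gives $z_P(t+p)=z_P(t)^2-bM^2\sum_ie_i/M_i+o(1)$. Replacing $x_i$ by $c_i$ and $f_a(x_i)$ by $c_{i+1}$ in $e_i$ costs $O(A^2w)=o(1)$. ∎

## 3. Non-locally coupled map models

For a given site $P$ put
$$V=\sum_{Q\ne P}W_{PQ}^2=\mathcal F+\frac1N-W_{PP}^2,\qquad v_Q=\frac{W_{PQ}}{\sqrt V},\qquad T=\sum_{Q\ne P}v_Q^3 .$$
Since $(\max v_Q)^3\le T\le\max v_Q$, the condition $T\to0$ says that no single coupling dominates.

Call a family of lattices *diffuse* if $N\mathcal F\to\infty$ and $\max_QW_{PQ}^2/\mathcal F\to0$. Then $V/\mathcal F\to1$ and $T\to0$.

The models of [3] live on a periodic $D$-dimensional lattice with $n_\rho\asymp\rho^{D-1}$ sites at distance $\rho$ from $P$. Their weights are normalized to sum to one.

*3.1. The power law model POW$_\alpha$.* The weights are proportional to $\max(1,\rho)^{-\alpha}$, so
$$T=\sum_\rho n_\rho\rho^{-3\alpha}\Big/\Big(\sum_\rho n_\rho\rho^{-2\alpha}\Big)^{3/2}.$$
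For fixed $\alpha$ and $N\to\infty$, we have $T\to0$ exactly when $\alpha\le D/2$. At $\alpha=D/2$, $\mathcal F\asymp N^{-1}\log N$ and the family is diffuse. For $\alpha<D/2$, $V\sim\mathcal F+1/N$.

*3.2. The exponential model EXP$_{\rho_0}$.* The weights decay as $e^{-\rho/\rho_0}$. For $1\ll\rho_0^D\ll N$, both $\mathcal F$ and the largest weight are of order $\rho_0^{-D}$, so the family is diffuse.

*3.3. The finite range model CML$_\kappa$.* Each of the $K$ sites within range $\kappa$ has weight $1/K$. Thus $V=(K-1)/K^2$, and the family is diffuse for $1\ll K\ll N$.

## 4. The universality of PM's

***1. The two laws.—*** Define
$$\psi(u)=\sum_{j\ge0}4^{-j}\cos(2^{j+1}u).$$
This function is Lipschitz. For $u$ uniform on $[-\pi/2,\pi/2]$, its first three moments are $0$, $8/15$ and $4/21$. The third comes from the terms with indices $j,j,j+1$, which give $\frac3{16}\sum_j64^{-j}$.

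**Theorem 1 (remnants).** *Assume (H). Let the $x_Q(0)$ be independent, with densities on $[-1,1]$ that share a fixed Lipschitz constant. Let $p\le t\le A$, and suppose that*
$$\tfrac23M^2\big[b-a+4\varepsilon(1-W_{PP})\big]\to\mu,\qquad \tfrac{32}{15}\,\varepsilon^2M^4V\to s^2,\tag{4}$$
*with $\mu$ and $s$ finite. Fix $n$.*

*(i) We have $\mathbb P(\mathcal E_t)=(2/\pi+o(1))w$. Given $\mathcal E_t$, the law of $(z_P(t+kp))_{k\le n}$ is at Lévy–Prokhorov distance $o(1)$ from that of the chain*
$$Z_{k+1}=Z_k^2+\mu-2\varepsilon M^2\sum_{Q\ne P}W_{PQ}\,\psi(U_{Q,k}).\tag{5}$$
*Here $Z_0$ is uniform on $[-2,2]$, the $U_{Q,k}$ are uniform on $[-\pi/2,\pi/2]$, and all are independent.*

*(ii) Let $s>0$. The noise in (5) converges to a Gaussian if and only if $T\to0$. In that case the probability, given $\mathcal E_t$, that the remnant lasts $n$ periods tends to*
$$\Psi_n(\mu,s)=\frac14\int_{[-2,2]^{n+1}}\prod_{k=0}^{n-1}\frac{e^{-(z_{k+1}-z_k^2-\mu)^2/2s^2}}{\sqrt{2\pi}\,s}\;dz_0\cdots dz_n.\tag{6}$$

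*(iii) Take two diffuse families with the same $b$, $\varepsilon$ and $\mu$, and with positive limits $s$. For $n\ge1$, the laws in (i) have the same limit if and only if the ratio of their factors $\mathcal F$ tends to $1$.*

The first condition in (4) places $(a,\varepsilon)$ near the foliation curve of the window. No assumption is made on the size, symmetry or geometry of the network.

For clusters, read the indices of $c_j$ modulo $p$ and put
$$J(l)=\sum_{j=0}^{p-1}\frac{c_{j+1+l}-c_{j+1}}{M_j}.$$
Let $\bar J$ and $\Delta^2$ be the mean and variance of $J$ over $l\in\mathbb Z_p$. They depend only on the window. Since $J$ is bounded, $J(0)=0$ and $J(1)\to-2$, we have $\Delta^2\ge1/(Cp)$.

**Theorem 2 (clusters).** *Assume (H). Let $W$ be translation invariant on a periodic lattice with $N\to\infty$ sites, and suppose $\varepsilon M^2\max_QW_{PQ}\log N\to0$. Suppose also that*
$$\bar\mu:=bM^2\Big[(a-b)\sum_{j<p}\frac{c_j^2}{M_j}-\varepsilon(1-W_{PP})\bar J\Big]\to\mu\in\big[-\tfrac78,\tfrac14\big),$$
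*and that $V/\mathcal F_c\to\vartheta<\infty$, where*
$$\mathcal F_c=\frac{(1/4-\mu)^2}{8\,\varepsilon^2M^4\Delta^2\log N}.\tag{7}$$

*(i) If $\vartheta<1$, then for a fraction $1-o(1)$ of the $p^N$ labellings $\sigma$, a nonempty open set of initial conditions gives $\sigma$-cluster orbits.*

*(ii) Let $\vartheta>1$. Suppose some set $S\ni0$ of $N^{o(1)}$ sites satisfies $\varepsilon M^2\sum_{Q\notin S}W_{0Q}\to0$. Then for a fraction $1-o(1)$ of the labellings there is no $\sigma$-cluster orbit at all.*

For diffuse families the threshold is therefore $\mathcal F=\mathcal F_c$.

***2. Varying one initial value.—*** Write $u_Q(t)=\arcsin(x_Q(t)/\beta)$, and let $\Theta(u)=\pi/2-2|u|$ be the tent map. We have $x_Q(t+1)/\beta=\sin\Theta(u_Q(t))+O(\delta)$, and arcsin is Hölder continuous with exponent $1/2$. Hence
$$u_Q(t+j)=\Theta^j(u_Q(t))+O(2^j\delta^{1/2}).\tag{8}$$

Now fix all initial values except $y=u_Q(0)$, and write $\partial=d/dy$. The density $\varrho$ of $y$ is uniformly bounded and Lipschitz on its interval of definition. For fixed $\lambda>0$, say that $Q$ is *$\lambda$-clear up to $m$* if $|u_Q(i)|\ge\lambda r$ for $0\le i<m$. All times below are $O(A)$. Note that $Ar$ and $A^2\delta^{1/2}$ are $O(\delta^{1/6})$.

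**Lemma 3.** *For all initial values,*
$$|\partial u_Q(m)|\le C2^m,\qquad |\partial u_{Q'}(m)|\le CA\varepsilon\delta^{-1/2}2^m\quad(Q'\ne Q).$$
*If $Q$ is $\lambda$-clear up to $m$, then $|\partial u_Q(m)|=2^m(1+O(Ar))$.*

*Proof.* Consider the Jacobian of one step of (1) in the angle variables. Its off-diagonal absolute row sums are $O(\varepsilon\delta^{-1/2})$, because $\omega\ge C^{-1}\delta^{1/2}$. The interaction changes $\omega^2$ by $O(\varepsilon)$. So each diagonal entry has modulus equal to the slope in (2) times $1+O(\varepsilon/\delta)=1+O(A\delta)$.

All absolute row sums are thus at most $2+O(A\delta)$. Since $A^2\delta\to0$, all derivatives at time $m$ are $O(2^m)$. For each site $Q'$ it follows that
$$\partial u_{Q'}(i+1)=\gamma_i\,\partial u_{Q'}(i)+O(\varepsilon\delta^{-1/2}2^i),\qquad |\gamma_i|\le2+O(A\delta).$$
For $Q'\ne Q$ the recursion starts from $0$. For $Q'=Q$ it starts from $1$, and $|\gamma_i|=2+O(r)$ while $Q$ is clear. Summation gives both claims. ∎

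The upper bounds survive any passage of any site through the critical region. This is why the size of the lattice plays no role.

Let $y$ run over an interval of length $O(2^{-m})$. Since $\varepsilon|M|\le CA\delta$, Lemma 3 shows that for $Q'\ne Q$ and $i\le m$,
$$\operatorname{osc}u_{Q'}(i)=O(A^2\delta^{3/2}),\qquad \operatorname{osc}z_{Q'}(i)=O(A^2\delta^{1/2}).\tag{9}$$

For $m\ge p$, cut the range of $y$ into consecutive *$m$-cells* of length $2\pi2^{-m}$, with one shorter leftover cell. Call a full cell *regular* if $Q$ is $1$-clear up to $m$ at one of its points. Every other full cell lies in $\bigcup_{i<m}B_Q(i)$, where
$$B_Q(i)=\{Q\text{ is $1$-clear up to }i,\ |u_Q(i)|<r\}.$$

**Lemma 4.** *(a) Suppose that at $y_*$ the site $Q$ is $\lambda$-clear up to $m$ and $|u_Q(m)|\le1/2$. Then $Q$ is $\lambda/2$-clear up to $m$ on $|y-y_*|\le c_*2^{-m}$, where $c_*>0$ is a constant. On that interval $u_Q(m)$ is monotone, with absolute slope $2^m(1+O(Ar))$. Consequently, the $\lambda$-clear points with $|u_Q(m)|\le\eta$ have measure $O(\eta2^{-m})$ in any interval of length $O(2^{-m})$.*

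*(b) On a regular $m$-cell, the average of $\varphi(u_Q(m))$ is $\bar\varphi+O(\|\varphi\|\delta^{1/6})$. Here $\bar\varphi$ is the mean of $\varphi$ on $[-\pi/2,\pi/2]$, and $\|\varphi\|=\sup|\varphi|+\operatorname{Lip}\varphi$.*

*Proof.* (a) For $j\ge1$, the point $\Theta^j(u)$ lies within $2^j|u|$ of $\pm\pi/2$. By (8), at $y_*$ and for $i<m$,
$$1\le\pi/2-|u_Q(m)|\le2^{m-i}\big(|u_Q(i)|+C\delta^{1/2}\big)\le2^{m-i+1}|u_Q(i)|.$$
By Lemma 3, $u_Q(i)$ changes by at most $Cc_*2^{i-m}$ on the stated interval. For small $c_*$ this is at most half its modulus at $y_*$. So $Q$ stays $\lambda/2$-clear, and Lemma 3 gives the slope.

The last assertion is trivial for $\eta>1/2$. Otherwise, cover the interval by boundedly many pieces of length $c_*2^{-m}$ and use the slope on each piece that contains such a point.

(b) Choose $\ell$ with $2^{-\ell}\asymp r$, so that each $u_Q(i)$ with $i\le m-\ell$ varies by at most $r/2$ on a cell. Lemma 1 ensures $\ell<m$.

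On a regular cell, $Q$ is then $1/2$-clear up to $m-\ell$. Hence $u_Q(m-\ell)$ is within $O(Ar2^{-\ell})$ of an affine function $L(y)$ of slope $\pm2^{m-\ell}$. Extend $\Theta^\ell$ periodically to $\mathbb R$. It is a sawtooth with slopes $\pm2^\ell$ and period $2\pi2^{-\ell}$. By (8),
$$u_Q(m)=\Theta^\ell(L(y))+O(Ar+\delta^{1/2}/r)=\Theta^\ell(L(y))+O(\delta^{1/6}).$$
On the cell, $L$ covers exactly one period, so $\Theta^\ell\circ L$ is uniformly distributed. ∎

By (a), each $B_Q(i)$ has measure $O(r)$. The cells that are not regular therefore have total length $O(Ar+2^{-m})$. For $m\ge p$ we obtain
$$\int\varphi(u_Q(m))\,\varrho(y)\,dy=\bar\varphi+O(\|\varphi\|\delta^{1/6}).\tag{10}$$

***3. Entry into the window.—*** The entry probability is far smaller than the error in (10). We therefore need estimates whose errors are small relative to $w$.

**Lemma 5.** *For fixed $\lambda$ and a fixed Lipschitz function $g$ of compact support,*
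$$\mathbb E\big[\mathbf 1\{P\text{ is $\lambda$-clear up to }t\}\,g(z_P(t))\big]=\frac w{2\pi}\Big(\int g+o(1)\Big).$$

*Proof.* We may assume $g\ge0$ and $\int g>0$. Vary $y=u_P(0)$ and put
$$I_\lambda(\eta)=\frac1\eta\int\mathbf 1\{\lambda\text{-clear}\}\,g\Big(\frac{u_P(t)}\eta\Big)\varrho\,dy,\qquad \Sigma_\lambda=2^{-t}\sum_{y_*}\varrho(y_*).$$
The sum runs over the $\lambda$-clear zeros $y_*$ of $u_P(t)$. Let $\eta\le\eta_0=\delta^{1/20}$. By Lemma 4(a), points within $c_*2^{-t}$ of the ends of the range contribute $O(2^{-t})$ to either quantity. Away from the ends, the same lemma gives three facts:

- The clear zeros are $c_*2^{-t}$ apart.
- Every point contributing to $I_\lambda$ lies within $O(\eta2^{-t})$ of a $\lambda/2$-clear zero.
- All points that close to a $2\lambda$-clear zero are $\lambda$-clear.

Near each zero, change variables from $y$ to $u_P(t)$, whose absolute slope is $2^t(1+o(1))$. Uniformly in $\eta\le\eta_0$, this gives
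$$\Sigma_{2\lambda}\int g-o(1)\le I_\lambda(\eta)\le\Sigma_{\lambda/2}\int g+o(1).\tag{11}$$

The points that are not clear have measure $O(Ar)$. So (10) gives $I_\lambda(\eta_0)=\pi^{-1}\int g+O(\delta^{1/6}/\eta_0^2)$, and the error tends to zero. This holds for every fixed $\lambda$, so (11) forces $\Sigma_\lambda\to1/\pi$ for every fixed $\lambda$.

Now use (11) again with $\eta=w/2$. On the relevant set, $z_P(t)=\pm(1+o(1))u_P(t)/\eta$, and the lemma follows. ∎

Let $\mathcal E(\lambda,R)$ be the event that $P$ is $\lambda$-clear up to $t$ and $|z_P(t)|\le R$. By Lemma 4(a), it has measure $O(w)$ in $u_P(0)$, whatever the other initial values are.

**Lemma 6.** *For $Q\ne P$ and $i=O(A)$, we have $\mathbb P(\mathcal E(\lambda,R)\cap B_Q(i))=O(wr)$.*

*Proof.* The densities are bounded, so we may use Lebesgue measure for $u_P(0)$ and $u_Q(0)$.

If $i\ge t$, cut the range of $u_Q(0)$ into intervals of length $\asymp2^{-i}$. By (9), an interval that meets $\mathcal E(\lambda,R)$ lies in $\mathcal E(\lambda/2,R+1)$, an event of measure $O(w)$. By Lemma 4(a), $B_Q(i)$ fills a fraction $O(r)$ of the interval.

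If $i<t$, cut the range of $u_P(0)$ into intervals of length $\asymp2^{-t}$. By (9), an interval that meets $B_Q(i)$ lies in the event that $Q$ is $1/2$-clear up to $i$ and $|u_Q(i)|\le2r$. That event has measure $O(r)$, and $\mathcal E(\lambda,R)$ fills a fraction $O(w)$ of the interval. ∎

***4. Proof of Theorem 1.—*** Put $t_k=t+kp$ and $\nu_Q=2\varepsilon M^2W_{PQ}$, so that $\sum_Q\nu_Q\le2A$. Define
$$\xi_k=\sum_{Q\ne P}\nu_Q\,\psi(u_Q(t_k)).$$

*Reduction to the $\xi_k$.* By (8), $f_a(x_Q(t_k+j))=\cos2\Theta^j(u_Q(t_k))+O(2^j\delta^{1/2})$. For $j\ge1$ we have $\cos2\Theta^j(u)=-\cos2^{j+1}u$. Lemma 1 then gives
$$\sum_{j<p}\frac{f_a(x_Q(t_k+j))}{M_j}=\psi(u_Q(t_k))+O(\delta^{1/4}).$$
Insert this and the last two sums of Lemma 1 in (3). The errors are $O(A\delta^{1/4})=o(1)$. Thus, uniformly for bounded $z_P(t_k)$,
$$z_P(t_{k+1})=z_P(t_k)^2+\mu-\xi_k+o(1).\tag{12}$$

*Independence.* Let $g$ be as in Lemma 5, with support in $[-R,R]$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Put
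$$H=\chi\Big(\min_{i<t}|u_P(i)|/r\Big)\,g(z_P(t)),\qquad \phi(q)=\mathbb E\,e^{\mathrm iq\psi(U)},$$
with $U$ uniform. We claim that for fixed real $q_0,\dots,q_{n-1}$,
$$\mathbb E\Big[He^{\mathrm i\sum_kq_k\xi_k}\Big]=\mathbb E[H]\prod_k\prod_{Q\ne P}\phi(q_k\nu_Q)+O(A\delta^{1/6}w).\tag{13}$$

Replace the factors $e^{\mathrm iq_k\nu_Q\psi(u_Q(t_k))}$ by the constants $\phi(q_k\nu_Q)$ one at a time, in order of decreasing $k$. The step $(Q,k)$ changes the expectation by
$$\mathbb E\big[H\,\Gamma\,\varphi(u_Q(t_k))\big],\qquad \varphi=e^{\mathrm iq_k\nu_Q\psi}-\phi(q_k\nu_Q).$$
Here $\bar\varphi=0$ and $\|\varphi\|\le C\nu_Q$. The product $\Gamma$ of the other factors has modulus at most $1$. It involves the other sites only at times up to $t_k$, and the site $Q$ only at times up to $t_k-p$.

Integrate first over $y=u_Q(0)$, using the $t_k$-cells. By Lemma 3 and (9), the oscillations on a cell are
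$$\operatorname{osc}\Gamma=O(A^3\delta^{3/2}+A2^{-p}),\qquad \operatorname{osc}H=O(A^2\delta^{1/2}),\qquad \operatorname{osc}\varrho=O(2^{-p}).$$
All three are $O(\delta^{1/6})$. Also, a cell on which $H$ does not vanish identically lies in $\mathcal E(1,R+1)$. After integration over the other initial values, the three kinds of cell contribute as follows:

- The regular cells give $O(\nu_Q\delta^{1/6}w)$, by Lemma 4(b).
- The other full cells give $O(\nu_QArw)$, by Lemma 6.
- The leftover cell gives $O(\nu_Q2^{-p}w)$.

Summing over $Q$ and $k$ proves (13). Its error is $O(\delta^{1/42}w)=o(w)$.

*Conclusion.* The cutoff in $H$ and the indicator of $\{\min_{i<t}|x_P(i)|\ge r\}$ both lie between the indicators of being $3$-clear and $1/2$-clear. By Lemma 5 they can be interchanged at a cost $o(w)$. The same lemma allows us to approximate $g(z)=e^{\mathrm iqz}\mathbf 1_{[-2,2]}(z)$ by Lipschitz functions. This gives the formula for $\mathbb P(\mathcal E_t)$.

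It also shows that, given $\mathcal E_t$, the characteristic function of $(z_P(t),\xi_0,\dots,\xi_{n-1})$ differs by $o(1)$ from that of $Z_0$ and the independent noise terms in (5). Those terms have bounded variance. So every subsequence has a further subsequence along which both vectors converge in law to the same limit. Iterating (12) proves (i).

The noise in (5) has mean zero, variance $s^2+o(1)$ and bounded fourth moment. Its third moment is
$$-\tfrac4{21}\big(\tfrac{15}8\big)^{3/2}s^3\,T+o(1).$$
If $T\to0$, Lindeberg's theorem gives a Gaussian limit, and (6) follows. Otherwise some subsequential limit has a nonzero third moment. This proves (ii).

Finally, the limit law of $Z_1-Z_0^2$ determines $s^2$. For a diffuse family, $s^2=\lim\frac{32}{15}\varepsilon^2M^4\mathcal F$, which gives (iii). ∎

***5. Proof of Theorem 2.—*** Suppose that every site $Q$ is within $O(Aw)$ of $c_{t+\sigma_Q}$ during a period of $P$. Since $A^2w\to0$, equation (3) becomes
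$$z\mapsto z^2+\mu_P+o(1),\qquad \mu_P=\bar\mu-b\varepsilon M^2\sum_{Q\ne P}W_{PQ}\big(J(\sigma_Q-\sigma_P)-\bar J\big).\tag{14}$$

*A sufficient condition.* Suppose all $\mu_P$ lie in $[-2+\eta,\frac14-\eta]$ for a fixed $\eta>0$. Choose $R_P$ slightly below the larger fixed point of $z^2+\mu_P$. Then $R_P<2$, and this map sends $[-R_P,R_P]$ into itself with a margin that depends only on $\eta$.

Take $0\le\sigma_P<p$. Start each site $P$ at time $-\sigma_P$ with $|z_P|\le R_P$. Run it up to time $0$ with the other sites replaced by $c_{t+\sigma_Q}$. Its value at time $0$ is a nonconstant polynomial in its starting value. So the configurations obtained contain a nonempty open set.

From time $0$ on, use the true dynamics. As long as every site has begun each of its periods with $|z_P|\le R_P$, Lemma 2 keeps all sites within $O(Aw)$ of their cycle points. Then (14) applies, and the next period also begins with $|z_P|\le R_P$. By induction these are $\sigma$-cluster orbits.

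*A necessary condition.* On a $\sigma$-cluster orbit, Lemma 2 makes (14) valid from time $p$ on. If some $\mu_P\ge\frac14+\eta$, then $z_P$ increases by at least $\eta/2$ in each period. This contradicts $|z_P|\le2$.

*Counting.* Take the labels independent and uniform, and put $\theta=\frac14-\mu$. Note that $\theta\le\mu+2$. The terms of the sum in (14) are independent, centred and bounded by some $B=o(1/\log N)$. Their total variance is
$$s_c^2=b^2\varepsilon^2M^4\Delta^2V=\frac{\vartheta\theta^2+o(1)}{2\log N}.$$

If $\vartheta<1$, fix $x$ with $\sqrt\vartheta\,\theta<x<\theta$. Bernstein's inequality gives
$$\mathbb P(|\mu_P-\bar\mu|>x)\le2\exp\Big(-\frac{x^2}{2s_c^2+2Bx/3}\Big)=o(1/N).$$
A union bound and the sufficient condition prove (i).

If $\vartheta>1$, fix $x$ with $\theta<x<\sqrt\vartheta\,\theta$. Restrict the sum in (14) to $Q\in P+S$. This changes $\mu_P$ by $o(1)$ and its variance by $o(1/\log N)$.

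We use Kolmogorov's lower bound [14, Theorem 5.2.2]. Consider a sum of independent centred terms bounded by $B$, with total variance $s_c^2$. If $x/s_c\to\infty$ and $xB/s_c^2\to0$, it exceeds $x$ with probability at least $\exp(-(1+o(1))x^2/2s_c^2)$. In our case this is at least $N^{-1+\eta'}$ for some fixed $\eta'>0$.

A greedy choice gives $N/|S|^2=N^{1-o(1)}$ disjoint translates of $S$, and the corresponding restricted sums are independent. With probability tending to one, some $\mu_P$ therefore exceeds $\mu+x-o(1)$. Since $\mu+x>\frac14$, the necessary condition proves (ii). ∎

***6. Comparison of the models.—*** Theorem 1 sorts the models of Section 3 as follows.

In CML$_\kappa$, the chain (5) depends on the neighbourhood only through $K$. The independence of dimension at fixed $K$, reported in [3], is thus exact in our limit even for small $K$.

The diffuse versions of CML$_\kappa$ and EXP$_{\rho_0}$, and POW$_{D/2}$, share the function (6) at equal $\mathcal F$ in all dimensions. For POW$_\alpha$ with $\alpha<D/2$, the same holds with $\mathcal F+1/N$ in place of $\mathcal F$.

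For fixed $\alpha>D/2$ the noise keeps a nonzero skewness, although $\mathcal F\to0$ when $\alpha\le D$. Here the Gaussian law is only approximate, and (5) replaces it. This range includes the first transition of [3], near $\alpha=D$.

For CML$_\kappa$, the assumptions of Theorem 2 on the weights hold at $V\asymp\mathcal F_c$ when $p\log N\ll K=N^{o(1)}$. They are compatible with (H), for example in the last windows with $\log N\asymp p$ and $K\asymp p^3$.

We add four remarks.

*(a) The order in which windows disappear.* By (4), the range $-2\le\mu\le\frac14$ corresponds to a window of width $\Delta a=27/(8M^2)$. For diffuse families,
$$s^2=\lim\ \tfrac{243}{10}\,\mathcal F\,(\varepsilon/\Delta a)^2 .$$
Since $\Psi_1\le4/(s\sqrt{2\pi})$, remnants vanish for $\mathcal F\gg(\Delta a/\varepsilon)^2$. At a given coupling the narrower windows are lost first. This agrees qualitatively with the sequence of transitions in [3].

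*(b) Long lifetimes.* At $\mu=0$, noise of modulus at most $1/4$ preserves $|Z|\le1/2$, while noise above $2$ ends the remnant. With $G$ a standard Gaussian,
$$\tfrac14\big(1-e^{-1/32s^2}\big)^n\le\Psi_n(0,s)\le\mathbb P(G\le2/s)^n .$$
For small $s$, the logarithm of the mean lifetime of the limit chain is therefore of order $s^{-2}\propto1/\mathcal F$.

*(c) The neglect of correlations.* Lemma 4(b) and (9) show that, for $p\le t\le A$, the expectation of $f_a(x_Q)f_a(x_{Q'})$ is $O(\delta^{1/6})$ if $Q\ne Q'$, and $\frac12+O(\delta^{1/6})$ if $Q=Q'$. On a finite lattice with global mean field $h$, this gives $\mathbb E(h_P-h)^2=\mathcal F/2+O(\delta^{1/6})$. This is the variance estimate assumed in [3], in expectation and with an error bound.

*(d) Infinite lattices.* Take $\Lambda=\mathbb Z^D$, translation invariant weights and identically distributed initial values. By the ergodic theorem, the probabilities in Theorem 1 are then almost sure spatial frequencies in a single run.

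## 5. Conclusion

We have shown that the universality proposed in [3] is exact in the limit (H). For diffuse couplings, $\mathcal F$ determines the lifetime distribution of a remnant through (6). Under the assumptions of Theorem 2, it also determines the sharp threshold (7) for cluster states. When some couplings dominate, the remnants depend on the list of weights through (5), but still not on the geometry.

The results are asymptotic and give no error bound at the value $a=1.90$ simulated in [3]. They measure the PM's by lifetimes and by the existence of clusters, and do not compute the mean square deviation of the mean field. Theorem 1 concerns entries up to time $\delta^{-1/7}$, when remnants are still rare. The growth of clusters out of these remnants over longer times remains open.

## References

1. K. Kaneko, Physica D **41**, 137 (1990).
2. T. Shimada and K. Kikuchi, Phys. Rev. E **62**, 3489 (2000); arXiv:nlin/0006038.
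3. T. Shimada and S. Tsukada, *Universality in the periodicity manifestations in the non-locally coupled map lattices in the turbulent regime*, arXiv:nlin/0111024.
4. T. Pereira, S. van Strien and M. Tanzi, *Heterogeneously coupled maps: hub dynamics and emergence across connectivity layers*, arXiv:1704.06163.
5. Z. Bian, J. S. W. Lamb and T. Pereira, *Mean-field and fluctuations for hub dynamics in heterogeneous random networks*, arXiv:2408.11178.
6. S. Ekstroem, M. Tanzi and G. Tenaglia, *Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos*, arXiv:2209.13571.
7. R. Cheng, *Propagation of chaos and Gaussian fluctuations for mean-field coupled maps*, arXiv:2608.25772.
8. G. Tenaglia and M. Tanzi, *Uniform in time propagation of chaos for noisy mean-field coupled maps*, arXiv:2609.05769.
9. M. Shkolnikov and L. C. Yeung, *Universal central limit theorem for non-exchangeable interacting diffusions*, arXiv:2607.07598.
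10. J. A. Yorke, C. Grebogi, E. Ott and L. Tedeschini-Lalli, Phys. Rev. Lett. **54**, 1095 (1985); see also B. R. Hunt and E. Ott, J. Phys. A **30**, 7067 (1997).
11. J. P. Crutchfield, J. D. Farmer and B. A. Huberman, Phys. Rep. **92**, 45 (1982).
12. C. L. Wormell and G. A. Gottwald, Chaos **29**, 113127 (2019).
13. D. Dolgopyat, Mosc. Math. J. **5**, 537 (2005).
14. W. F. Stout, *Almost Sure Convergence* (Academic Press, 1974).
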